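\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\ds}{\underline{s}}
\newcommand{\us}{\overline{s}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\cl}{cl}

\title{Equivariant Rasmussen invariants of iterated Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $p\ge3$, every iterated Whitehead double of the pretzel knot $P(-p,p,-p)$ has equivariant Rasmussen invariant $(0,2)$. So no slice disk of such a knot is smoothly isotopic rel boundary to its symmetric image. Sano proved this by computer for a single doubling with $p=3,5$. Our proof is by hand. It determines one extremal group in the Khovanov homology of a large class of satellites. We also show that Whitehead doubling can turn a non-trivial equivariant Rasmussen invariant into a trivial one. These results answer two questions of Sano.
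\end{abstract}

\section{Introduction}

A strong inversion $\tau$ of a slice knot turns each slice disk $E\subset D^4$ into a second one, $\tau E$. The knot is \textit{isotopy-equivariantly slice} if, for some $E$, the two disks are smoothly isotopic rel boundary. Obstructions to this property are a source of exotic disks. They have been built from knot Floer homology \cite{DMS}, singular instanton homology \cite{DMT} and Khovanov homology \cite{S1}. The last of these is Sano's \textit{equivariant Rasmussen invariant} $(\ds,\us)$, which equals $(0,0)$ for isotopy-equivariantly slice knots.

Let $\Wh$ denote positive untwisted Whitehead doubling. Guth, Hayden, Kang and Park \cite{GHKP} proved that two disks distinguished by knot Floer homology remain so after doubling. In Khovanov homology, building on \cite{HS}, they distinguished the doubles and the $(2,1)$-cables of the two standard disks of $m(9_{46})=P(-3,3,-3)$. Dai, Mallick and Taniguchi \cite[Theorem 1.1]{DMT} gave an instanton criterion for $\Wh(K)$ not to be isotopy-equivariantly slice, which applies to $m(9_{46})$. Most recently, Sano \cite{S2} showed that $P(-p,p,-p)$ has $(\ds,\us)=(0,2)$ for all odd $p\ge3$. By a large machine computation he found the same value for its Whitehead double when $p=3,5$, and deduced his main theorem on exotic disks for these two knots.

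\subsection*{Motivating problem}

Write $K_p=P(-p,p,-p)$, where $p\ge3$ is odd and the crossings of the two side columns are positive. We consider the following two questions from \cite{S2}.

\begin{question}[{\cite[Question 1.8]{S2}}]\label{q1}
Is $(\ds,\us)$ non-trivial on $\Wh(K_p)$ for all $p$?
\end{question}

\begin{question}[{\cite[Question 1.9]{S2}}]\label{q2}
Does doubling preserve the non-triviality of $(\ds,\us)$ among strongly invertible slice knots?
\end{question}

The standard diagram of $K_p$ shows two strong inversions. The first, $\tau_v$, is the rotation about the vertical line through the middle column; this is the one used in \cite{S2}. The second, $\tau_\perp$, is the rotation about the line through the central crossing perpendicular to the page. A strong inversion passes to the Whitehead double once we choose the fixed point at which the clasp is placed. Our results hold for all such choices.

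\begin{maintheorem}\label{thm1}
Let $p\ge3$ be odd, and equip $K_p$ with $\tau_v$ or $\tau_\perp$. For every $k\ge1$,
\[
 \bigl(\ds(\Wh^k(K_p)),\ \us(\Wh^k(K_p))\bigr)=(0,2).
\]
Hence $\Wh^k(K_p)$ is not isotopy-equivariantly slice. For every slice disk $E$ of $K_p$, the disk $\Wh^k(E)$ and its symmetric image are isotopic rel boundary topologically but not smoothly.
\end{maintheorem}

The case $k=1$ answers Question \ref{q1} affirmatively. The answer to Question \ref{q2} is negative.

\begin{maintheorem}\label{thm2}
For every odd $p\ge3$, the mirror image $K_p^*$ with the inversion $\tau_\perp$ is a slice knot with $(\ds,\us)=(-2,0)$, and $\Wh(K_p^*)$ has $(\ds,\us)=(0,0)$.
\end{maintheorem}

\subsection*{Positive satellites}

Theorem \ref{thm1} comes from a non-equivariant computation. Cutting either side band of the standard Seifert surface of $K_p$ gives a two-component unlink, and hence a ribbon disk. Call these disks $D$ and $D'$. Both inversions exchange them. We regard a slice disk of $J$ as a cobordism from $J$ to the empty link, so that it induces a map $\Kh^{0,-1}(J)\to\FF$, where $\FF=\FF_2$.

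In Definition \ref{def:pattern} we introduce \textit{positive patterns}, which include the Whitehead pattern and the $(m,1)$-cables. A pattern is \textit{symmetric} if it is strongly inverted by the standard rotation of the solid torus that reverses the core.

\begin{maintheorem}\label{thm3}
Let $P$ be a composite of finitely many positive patterns, possibly none, and let $p\ge3$ be odd. The satellite disks $P(D)$ and $P(D')$ induce an isomorphism
\[
 \Kh^{0,-1}(P(K_p);\FF)\xrightarrow{\ \cong\ }\FF\oplus\FF .
\]
Suppose that the patterns are symmetric, and let $\tau$ be an inversion of $P(K_p)$ induced by $\tau_v$ or $\tau_\perp$. Then $\us(P(K_p))\ge2$, and $\Kh(E)\ne\Kh(\tau E)$ for every slice disk $E$ of $P(K_p)$.
\end{maintheorem}

The bidegree $(0,-1)$ lies on the line given by Ng's Thurston--Bennequin bound \cite{Ng}. The relation of this line to Lagrangian fillings is studied in \cite{MPW}. We show that, on this line, the homology of a positive satellite is controlled by the multiplicity of the identity tangle in the complex of a cable of the companion. This multiplicity is a form of the sutured Khovanov homology used by Grigsby and Wehrli \cite{GW}. For $K_p$ we determine it in the relevant bidegree, for all cables at once. We also use Bar-Natan's scanning method \cite{BN2}, Legendrian $n$-copies \cite{NT}, and cables of pinch moves as in \cite{GSY}.

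\subsection*{Future directions}

The examples of Theorem \ref{thm2} have $\ds<0$ and $\us=0$. We do not know whether $\us(K)>0$ implies $\us(\Wh(K))>0$ for every strongly invertible slice knot. Our results prove it for the symmetric satellites in Theorem \ref{thm3}. For the ordinary Rasmussen invariant of non-slice knots, the corresponding implication is false \cite{LZ}.

\subsection*{Organization}

Section \ref{sec:fronts} proves a version of Ng's bound for tangles. Section \ref{sec:sat} shows that the property we need is inherited by positive satellites, and Section \ref{sec:pretzel} verifies it for $K_p$. Section \ref{sec:equiv} deduces the three theorems. It ends with an elementary observation that local knotting gives a negative answer to \cite[Question 1.2]{S2}.

\section{Khovanov homology of fronts}\label{sec:fronts}

We use Bar-Natan's complexes of dotted cobordisms \cite{BN1} over $\FF$. Until Section \ref{sec:equiv} we work in the undeformed theory, where $X^2=0$. Cobordisms induce maps which, up to homotopy, depend only on the isotopy class rel boundary \cite{BN1,MWW}.

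\subsection{Multiplicities}

A \textit{Morse diagram} is a word, read from left to right, in crossings $\sigma_i^{\pm1}$, \textit{cups} and \textit{caps}. A cup creates two adjacent strands and a cap joins two. Strands are numbered from the top, and $\sigma_i$ is positive when its two strands point in the same horizontal direction. Let $e_i$ be a cap followed by a cup in positions $i,i+1$. Let $\epsilon(T)$ be the exponent sum of $T$, and let $\Delta_n$ be the positive half twist on $n$ strands.

We write $t^iq^j$ for a shift of bidegree, with $t$ homological. Define the unoriented complex $\br T$ by
\[
 \br{\sigma_i}=(1\to tq\,e_i),\qquad \br{\sigma_i^{-1}}=(t^{-1}q^{-1}e_i\to 1).
\]
The Reidemeister equivalences take the form
\begin{gather}
 \br T\simeq (tq)^{(\epsilon(T)-\epsilon(T'))/2}\br{T'}
 \quad\text{if $T$ and $T'$ are regularly isotopic},\label{eq:reg}\\
 \br{\mathrm{cup}\cdot\sigma^{\pm1}}\simeq (tq^2)^{\pm1}\br{\mathrm{cup}}
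 \quad\text{if $\sigma$ crosses the two ends of the cup}.\label{eq:kink}
\end{gather}
For oriented $T$, the usual invariant complex is denoted $[T]$.

A tangle is \textit{flat} if it has no crossings and no closed components. After delooping, the terms of any complex are shifted flat tangles. Between flat tangles, every morphism is a sum of a multiple of an identity and morphisms of negative degree. Fix a flat tangle $\lambda$. Given a complex $\Omega$, keep only its terms $t^iq^j\lambda$ and the identity components of its differential. Let $S_\lambda(\Omega)$ be the homology of the resulting complex of bigraded vector spaces.

This is a functor on the homotopy category, and it takes exact triangles to long exact sequences. By Gaussian elimination \cite{BN2}, $\Omega$ is homotopy equivalent to a complex containing $t^iq^j\lambda$ exactly $\dim S_\lambda^{i,j}(\Omega)$ times. We write $S$ for $S_\lambda$ when $\lambda$ is an identity tangle. For a link, $S[L]=\Kh(L)$. We will use three properties.

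\begin{itemize}
\item[(S1)] Filtering by the terms of $\Omega$ gives, for any diagram $R$,
\[
 \dim S^{i,j}(\Omega\br R)\le\sum_{\lambda,i',j'}\dim S^{i',j'}_\lambda(\Omega)\cdot\dim S^{i-i',j-j'}\br{\lambda R}.
\]
\item[(S2)] For complexes of $(n,n)$-tangles, $S(\Omega\Omega')\cong S(\Omega)\otimes S(\Omega')$ naturally. Indeed, a flat $(n,n)$-tangle other than the identity has fewer than $n$ through strands.
\item[(S3)] If no arc of $\lambda$ joins two left endpoints, then $S_\lambda\br{\beta T}\cong S_\lambda\br T$ for every braid $\beta$, since $S_\lambda\br{e_iT}=0$. Likewise, $S\br T$ is unchanged by adding braids at either end of $T$.
\end{itemize}

\subsection{The lowest level}

The \textit{level} of a term $t^iq^j\lambda$ is $j-i$. A \textit{front} is a Morse diagram with no $\sigma_i^{-1}$. It is a Legendrian front whose cusps are the cups and caps. If $T$ is an oriented front with writhe $w=n_+-n_-$ and with $c$ caps, put $\tb(T)=w-c$. Since $[T]=t^{-n_-}q^{n_+-2n_-}\br T$, passing from $\br T$ to $[T]$ raises levels by $w$.

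\begin{lemma}\label{lem:ng}
If $T$ is a front with $c$ caps, then $\br T$ is homotopy equivalent to a complex of flat tangles of levels at least $-c$.
\end{lemma}

\begin{proof}
Build $T$ one letter at a time, and consider the effect on a flat term $\lambda$. A cup leaves it flat. A cap creates at most one circle, and so lowers the level by at most one. Now consider $\sigma_i$. If an arc of $\lambda$ joins the right endpoints $i$ and $i+1$, then $\br{\lambda\sigma_i}\simeq tq^2\lambda$, and the level rises. Otherwise $\br{\lambda\sigma_i}=(\lambda\to tq\,\lambda e_i)$, and both terms are flat of the same level as $\lambda$. Replacing each term of a bounded complex by a homotopy equivalent complex gives a homotopy equivalent total complex, so the lemma follows.
\end{proof}

For links this is Ng's bound \cite{Ng}. For an oriented $(n,n)$-front $T$, the part of $S[T]$ at the lowest possible level is
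\[
 \cK^i(T):=S^{i,\,i+\tb(T)}[T].
\]
Let $\cl_k$ denote the operation of closing the top $k$ strands with nested cups and caps.

\begin{lemma}\label{lem:close}
Let $\Omega$ be a complex of flat $(n,n)$-tangles of levels at least $\ell$. There is a surjection
\[
 S^{i,i+\ell}(\Omega)\longrightarrow S^{i,i+\ell-k}(\cl_k\Omega),
\]
natural for chain maps of bidegree $(0,0)$ between such complexes. In particular, $\cK^i(T)$ surjects onto $\cK^i(\cl_kT)$.
\end{lemma}

\begin{proof}
For flat $\lambda$, the diagram $\cl_k\lambda$ has at most $k$ circles. If it has $k$, each closing arc lies on its own circle, so the top $k$ strands of $\lambda$ are horizontal. Thus $\cl_k\lambda$ is the identity together with $k$ circles only if $\lambda$ is the identity.

Labelling these circles by $X$ therefore identifies the chains of level $\ell$ in the complex defining $S(\Omega)$ with the chains of level $\ell-k$ in the complex defining $S(\cl_k\Omega)$. All these chains are cycles, because the differential lowers the level. An identity component of a differential or of a chain map remains an identity component after closing. So the identification takes boundaries to boundaries and is natural.
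\end{proof}

The \textit{horizontal resolution} of a front is obtained by replacing each $\sigma_i$ by $1$. Call an oriented $(n,n)$-front with $c$ caps \textit{positive} if all its crossings are positive and its horizontal resolution is the identity together with $c$ circles.

\begin{lemma}\label{lem:pos}
If $T$ is a positive front, then $\dim\cK^0(T)\le1$, and $\cK^i(T)=0$ for $i\ne0$.
\end{lemma}

\begin{proof}
In the proof of Lemma \ref{lem:ng}, each term of level $-c$ arises from a sequence $\lambda_0,\lambda_1,\dots$ of flat tangles. In this sequence every crossing is replaced by $1$ or $e_i$, and every cap closes a circle. Let $\rho_0,\rho_1,\dots$ be the sequence given by the horizontal resolution. Here too every cap closes a circle.

Suppose that $\lambda_r=\rho_r$. If the $r$th letter is a cup or a cap, then $\lambda_{r-1}=\rho_{r-1}$. If it is $\sigma_i$, then its two strands point in the same direction. The horizontal resolution is the oriented one, so no arc of $\rho_r$ joins the endpoints $i$ and $i+1$. Hence $e_i$ was not chosen, and again $\lambda_{r-1}=\rho_{r-1}$. By descending induction, only the horizontal resolution ends at the identity. It has homological degree $0$.
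\end{proof}

\section{Cables and satellites}\label{sec:sat}

For a Morse diagram $T$, let $T_{[n]}$ be its blackboard $n$-cable, with the $n$ strands of each cable oriented in parallel. The cable of a front is a front, and the cable of a positive front is positive.

A family of $n$ nested cups followed by $\Delta_n^{-1}$ on one branch is regularly isotopic to a front, namely $n$ cups side by side followed by $\binom n2$ crossings. The same holds for caps. We call this modification \textit{twisting the cusp}. It adds a negative half twist to the cable and lowers $\tb$ by $\binom n2$.

A \textit{long knot} is a connected $(1,1)$-tangle, and $U$ denotes the trivial one. Let $K^{(n)}$ be the $0$-framed $n$-cable of a long knot $K$. Its components have linking number zero, so $[K^{(n)}]$ does not depend on their orientations. Put
\[
 V_n(K):=S^{0,0}[K^{(n)}].
\]
A concordance $C$ of long knots from $K$ to $U$ induces a map $C^{(n)}\colon V_n(K)\to V_n(U)=\FF$.

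Suppose that $K$ has a front $\Lambda$ with $\tb(\Lambda)=0$, so that its writhe equals its number $c$ of caps. Then $\Lambda_{[n]}$ is isotopic to $K^{(n)}\Delta_n^{2c}$, and $\tb(\Lambda_{[n]})=cn(n-1)=\epsilon(\Delta_n^{2c})$. By (S2),
\begin{equation}\label{eq:V}
 \cK^0(\Lambda_{[n]})\cong V_n(K).
\end{equation}
Twisting all $2c$ cusps gives a front for $K^{(n)}$ with $\tb=0$, called the \textit{$n$-copy} of $\Lambda$.

\begin{definition}
Let $D,D'$ be concordances from a long knot $K$ to $U$. The triple $(K,D,D')$ is \textit{sharp} if $K$ has a front with $\tb=0$ and
\[
 (D^{(n)},D'^{(n)})\colon V_n(K)\to\FF\oplus\FF
\]
is an isomorphism for every $n\ge1$.
\end{definition}

Rotation about a vertical line takes fronts to fronts, so sharpness does not depend on the direction in which $K$ is oriented.

\begin{definition}\label{def:pattern}
A \textit{positive pattern} is a knot $P$ in the solid torus which is the closure of a positive $(m,m)$-front $T$ with $m\ge1$ and $\tb(T)=m-1$.
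\end{definition}

For such a pattern, Seifert's algorithm gives a disk bounded by $P(U)$, so $P(U)$ is unknotted. The $(m,1)$-cable is given by $T=\sigma_1\cdots\sigma_{m-1}$. The Whitehead pattern is given by
\[
 T=\cup\,\sigma_1\sigma_3\,\cap,
\]
where $\cup$ is the $(2,4)$-tangle with one cup between two horizontal strands and $\cap$ is its reflection.

As a long knot, $P(K)=\cl_{m-1}(K^{(m)}T)$. Applying the same construction to a concordance $C$ gives the satellite concordance $P(C)$, from $P(K)$ to $P(U)=U$.

\begin{proposition}\label{prop:inherit}
If $(K,D,D')$ is sharp and $P$ is a positive pattern, then $(P(K),P(D),P(D'))$ is sharp.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a front for $K$ with $\tb=0$ and $c$ caps, and let $M$ be its $m$-copy. Then $\Lambda'=\cl_{m-1}(MT)$ is a front for $P(K)$, and $\tb(\Lambda')=0$.

Fix $n$. Each component of $M$ has writhe $c$. So $M_{[n]}$ is isotopic to $K^{(mn)}\beta$, where $\beta$ consists of $\Delta_n^{2c}$ on each of the $m$ cables. Moreover $\tb(M_{[n]})=mcn(n-1)=\epsilon(\beta)$, so $\cK^0(M_{[n]})\cong V_{mn}(K)$. By (S2) and Lemmas \ref{lem:ng} and \ref{lem:pos},
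\[
 \cK^0(M_{[n]}T_{[n]})\cong V_{mn}(K)\otimes\cK^0(T_{[n]}).
\]
Lemma \ref{lem:close} and \eqref{eq:V} now give a surjection
\[
 \pi_K\colon V_{mn}(K)\otimes\cK^0(T_{[n]})\longrightarrow V_n(P(K)).
\]

The front $\beta T_{[n]}$ has the same $\tb$ as $M_{[n]}T_{[n]}$. In the same way it gives a surjection $\pi_U\colon\cK^0(T_{[n]})\to V_n(P(U))=\FF$. By Lemma \ref{lem:pos}, $\pi_U$ is an isomorphism.

For $C\in\{D,D'\}$, the cobordism $C^{(mn)}$ induces a chain map $[M_{[n]}T_{[n]}]\to[\beta T_{[n]}]$ of bidegree $(0,0)$. Its partial closure is the $n$-cable of $P(C)$, with the framing twists that are removed in \eqref{eq:V}. Naturality gives
\[
 P(C)^{(n)}\circ\pi_K=\pi_U\circ(C^{(mn)}\otimes1).
\]
So the surjection $\pi_K$, followed by $(P(D)^{(n)},P(D')^{(n)})$, is an isomorphism. Hence both maps are isomorphisms.
\end{proof}

Closing up a long knot turns a concordance to $U$ into a slice disk. We use the same letters for the closed objects.

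\begin{proposition}\label{prop:closed}
If $(K,D,D')$ is sharp, then $(D,D')\colon\Kh^{0,-1}(K)\to\FF\oplus\FF$ is an isomorphism.
\end{proposition}

\begin{proof}
Lemma \ref{lem:close} gives a natural surjection $V_1(K)\to\Kh^{0,-1}(K)$, which is an isomorphism for $K=U$. Its composite with $(D,D')$ is an isomorphism by sharpness.
\end{proof}

\section{Diagrammatic computation}\label{sec:pretzel}

This section proves the following.

\begin{proposition}\label{prop:pretzel}
For every odd $p\ge3$, the triple $(K_p,D,D')$ is sharp.
\end{proposition}

\subsection{A front for the pretzel knot}

Let $y=\sigma_2\sigma_1\sigma_3\sigma_2$, which is a crossing of two flat bands. The closure of $\cup\,y^p\,\cap$ bounds a surface $\Sigma$ with three flat bands. Two occupy the positions $\{1,2\}$ and $\{3,4\}$, and the third lies between the closing arcs. We have $y^p=\Delta_4^p\sigma_1^{-p}\sigma_3^{-p}$, and pushing $\Delta_4^p$ past $\cup$ turns it into $p$ half twists of the third band. So $\Sigma$ is the standard Seifert surface of $K_p$, and the first two bands are its side bands. The framing induced by $\Sigma$ is the blackboard framing.

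Each $y$ has two positive and two negative crossings. The first and last crossings of $\cup\,y^p\,\cap$ are negative kinks. Removing them gives
\[
 W=\cup\,\sigma_1\sigma_3\sigma_2\cdot y^{p-2}\cdot\sigma_2\sigma_1\sigma_3\,\cap,
\]
which has $n_+=2p$ and $n_-=2p-2$. Thus $\Lambda_p=\cl_1W$ is a front for the long knot $K_p$. It has writhe $2$ and two caps, so $\tb(\Lambda_p)=0$.

Fix $n\ge1$. Write $X_i$, $Y$, $\cup_n$, $\cap_n$ for the $n$-cables of $\sigma_i$, $y$, $\cup$, $\cap$. Then $W_{[n]}=FR$, where
\[
 F=\cup_nX_1X_3X_2,\qquad R=Y^{p-2}F^*,\qquad F^*=X_2X_1X_3\cap_n .
\]
Pulling the cup through the crossings gives a regular isotopy from $\cup\,\sigma_1\sigma_3\sigma_2$ to $\sigma_1\cup\sigma_1^{-1}\sigma_3^{-1}$. By \eqref{eq:reg},
\begin{equation}\label{eq:F}
 \br F\simeq(tq)^{2n^2}\br{X_1\cup_nX_1^{-1}X_3^{-1}},\qquad
 \br{F^*}\simeq(tq)^{2n^2}\br{X_1^{-1}X_3^{-1}\cap_nX_1}.
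\end{equation}

\subsection{The upper bound}

For $a,c\ge0$ with $a+c=n$, let $\lambda_{a,c}$ be the following flat $(2n,4n)$-tangle. It has $a$ nested cups centred between the positions $n$ and $n+1$, it has $c$ nested cups centred between $3n$ and $3n+1$, and it has $2n$ through strands.

\begin{lemma}\label{lem:A}
If $\lambda$ is flat and $S\br{\lambda R}$ is non-zero at level $-n$, then $\lambda=\lambda_{a,c}$ for some $a,c$.
\end{lemma}

\begin{proof}
No arc of $\lambda$ joins two left endpoints, since otherwise $S\br{\lambda R}=0$. So $\lambda$ is a front with $n$ cups and no caps. Consider one of its cups which joins adjacent right endpoints $i$ and $i+1$.

If $i=2n$, the first crossing of $R$ forms a kink with this cup. By \eqref{eq:kink} and Lemma \ref{lem:ng}, all levels of $S\br{\lambda R}$ are then at least $1-n$.

If $i$ and $i+1$ belong to the same cable, slide the cup along that cable past all the crossings of $R$. By \eqref{eq:reg} this does not change levels, and the result is still a front. If the cup arrives in the first or fourth cable, it joins two right endpoints, and $S\br{\lambda R}=0$. Otherwise it forms a zigzag with two of the nested caps of $\cap_n$. Straightening the zigzag gives a front with $n-1$ caps, so again all levels are at least $1-n$.

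Therefore $i\in\{n,3n\}$. An arc enclosing both of these places would enclose more than $2n$ endpoints, which is impossible with $n$ cups. So $\lambda=\lambda_{a,c}$.
\end{proof}

\begin{lemma}\label{lem:B}
The space $S\br{\lambda_{a,c}R}$ is supported in homological degrees at most $(p-2)(2n^2-2ac)+n^2$. If $ac=0$, it is one-dimensional.
\end{lemma}

\begin{proof}
Slide the cups through $Y$. This turns $\lambda_{a,c}Y$ into a positive braid with $4ac$ crossings, followed by $\lambda_{c,a}$. By \eqref{eq:reg} and (S3), each $Y$ thus contributes the shift $(tq)^{2n^2-2ac}$ and exchanges $a$ with $c$. It remains to show that $S\br{\lambda_{a,c}F^*}$ is supported in degrees at most $n^2$, and is one-dimensional if $ac=0$.

Apply \eqref{eq:F}. Write the inverse crossing of two cables as $\Delta_{2n}^{-1}$ followed by $\Delta_n$ on each cable. Push each $\Delta_{2n}^{-1}$ to the left past the cups of $\lambda_{a,c}$. Passing one cup on $N$ strands removes one kink and $2(N-2)$ other crossings, so it lowers the homological degree by $N-1$. The $a$ upper cups therefore lower it by $n^2-c^2$, and the $c$ lower cups by $n^2-a^2$. Together with the shift in \eqref{eq:F}, the total homological shift is $a^2+c^2$.

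By (S3) we may discard braids at either end. What remains is $\lambda_{a,c}$, followed by $\Delta_n$ on the second and third cables, followed by $\cap_n$. Slide one $\Delta_n$ around the caps, so that the second cable carries $\Delta_n^2$.

This full twist is the product of a full twist on the upper $a$ strands, a full twist on the lower $c$ strands, and $2ac$ further crossings $\sigma_i$. The first factor slides around the upper cups to the right end of the diagram, and the second slides to the left end. Both can be discarded. The remaining $2ac$ crossings contribute homological degree at most $2ac$, and $a^2+c^2+2ac=n^2$. If $ac=0$, the remaining diagram is isotopic in the plane to the identity.
\end{proof}

\begin{lemma}\label{lem:C}
If $ac>0$, then $S_{\lambda_{a,c}}\br F$ is supported in homological degrees less than $n^2+2ac$. If $ac=0$, it is supported in degrees at most $n^2$, and has dimension at most one in degree $n^2$.
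\end{lemma}

\begin{proof}
By \eqref{eq:F} and (S3), we may use the complex $(tq)^{2n^2}\br{\cup_nX_1^{-1}X_3^{-1}}$. Consider a resolution in which $r_j$ of the crossings $\sigma_j^{-1}$ are replaced by $e_j$. It has homological degree $2n^2-r$, where $r=\sum r_j$. Suppose that it equals $\lambda_{a,c}$ up to circles.

Draw the left endpoints in positions $1,\dots,n$ and $3n+1,\dots,4n$, and let $L_j$ be the horizontal line between positions $j$ and $j+1$. For $0\le k<a$, the resolution meets $L_{n-k}$ in $2r_{n-k}$ points and $L_{n+k}$ in $k+2r_{n+k}$ points.

On the other hand, $a-k$ cups of $\lambda_{a,c}$ cross each of these two lines. Exactly $c$ right endpoints of through strands lie above each of them. The numbers of left endpoints above them are $n-k$ and $n$. So at least $a-k$ through strands cross $L_{n-k}$, and at least $a$ cross $L_{n+k}$. It follows that $r_{n\pm k}\ge a-k$. Symmetrically, $r_{3n\pm k}\ge c-k$ for $0\le k<c$. Summing gives $r\ge a^2+c^2$, so the degree is at most $2n^2-a^2-c^2=n^2+2ac$.

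Suppose that equality holds, so that all other $r_j$ vanish. If $ac>0$, then $r_{2n-1}=r_{2n}=r_{2n+1}=0$. The innermost cup of $\cup_n$ then joins the right endpoints $2n$ and $2n+1$, which is false for $\lambda_{a,c}$. If $ac=0$, then every crossing of one of $X_1^{-1},X_3^{-1}$ is replaced by some $e_j$, and no crossing of the other is. This is a single resolution, and it has no circles.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\dim V_n(K_p)\le2$.
\end{lemma}

\begin{proof}
By \eqref{eq:V} and Lemma \ref{lem:close}, $V_n(K_p)$ is a quotient of
\[
 \cK^0(W_{[n]})=S^{N,N-n}\br{FR},\qquad N=(2p-2)n^2.
\]
Apply (S1) with $\Omega=\br F$. By Lemma \ref{lem:ng}, $\br F$ has levels at least $0$ and each $\br{\lambda R}$ has levels at least $-n$. So by Lemma \ref{lem:A}, only the $\lambda_{a,c}$ contribute. By Lemmas \ref{lem:B} and \ref{lem:C}, the contribution of $\lambda_{a,c}$ lies in homological degrees at most
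\[
 (n^2+2ac)+(p-2)(2n^2-2ac)+n^2=N-2(p-3)ac,
\]
and the inequality is strict if $ac>0$. As $p\ge3$, only $\lambda_{n,0}$ and $\lambda_{0,n}$ contribute in degree $N$. Each contributes at most one dimension.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
The map $(D^{(n)},D'^{(n)})\colon V_n(K_p)\to\FF\oplus\FF$ is surjective.
\end{lemma}

\begin{proof}
We first choose a diagram adapted to both disks. In $W$, mark the four strands just to the right of $\cup\,\sigma_1\sigma_3\sigma_2$. The marks divide the closed-up knot into four arcs. Since $p$ is odd, these occur in the cyclic order
\[
 1\xrightarrow{\ \alpha\ }4\xrightarrow{\ \gamma'\ }2\xrightarrow{\ \alpha'\ }3\xrightarrow{\ \gamma\ }1 .
\]
Here $\alpha$ contains the cup of $\cup$, $\alpha'$ contains the cap of $\cap$, $\gamma$ contains the closing arc of $\cl_1$, and $\gamma'$ passes through infinity.

In the $n$-cable of $\Lambda_p$, twist one cusp on each of $\alpha,\alpha',\gamma$, and call the resulting front $G$. Then $G\Delta_n^{-1}$ is a diagram of $K_p^{(n)}$, and $\tb(G)=b:=\binom n2$. In particular $S^{0,b}[G]\cong V_n(K_p)$.

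To \textit{pinch} a band, replace its $2n$ strands at the marks by $n$ nested caps followed by $n$ nested cups. Let $G_1$, $G_2$, $G_{12}$ be obtained by pinching the band $\{1,2\}$, the band $\{3,4\}$, and both.

Relative to the framing from $\Sigma$, removing the kinks added one full twist on each of $\alpha$ and $\alpha'$. In $G\Delta_n^{-1}$ we have then added a negative half twist on each of the four arcs. After one pinch, each of the two cabled components consists of two consecutive arcs, so these twists cancel on each. Cutting a side band of $\Sigma$ leaves an unknotted, untwisted annulus, and cutting both leaves a disk. Hence, for $i=1,2$, the tangle $G_i\Delta_n^{-1}$ is isotopic to the identity together with a split $n$-component unlink, and $G_{12}\Delta_n^{-1}$ is isotopic to the identity. So
\[
 S^{0,b}(q^n[G_i])=\FF\quad(i=1,2),\qquad S^{0,b}(q^{2n}[G_{12}])=0.
\]

The cables of the two concordances consist of the $n$ saddles of a pinch, an isotopy, and the capping of the unlink. The last two steps are isomorphisms on the one-dimensional groups above. So it suffices to show that the saddle maps give a surjection
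\begin{equation}\label{eq:surj}
 S^{0,b}[G]\longrightarrow S^{0,b}(q^n[G_1])\oplus S^{0,b}(q^n[G_2]).
\end{equation}

The fibre (the shifted mapping cone) of a saddle $1\to q\,e_i$ is $\br{\sigma_i}$. A pinch is a composite of $n$ saddles, so its fibre is an iterated extension of complexes $q^j\br{H_j}$ with $0\le j<n$. Here $H_j$ is the front consisting of $j$ nested caps, one crossing of the two innermost remaining strands, and $j$ nested cups.

Let $Z$ be the fibre of $q^n[G_1]\oplus q^n[G_2]\to q^{2n}[G_{12}]$, and let $\Omega$ be the fibre of $[G]\to Z$. Then $\Omega$ is obtained by inserting the fibres of both pinches into $G$. It is therefore an iterated extension of complexes of fronts with $j+j'$ more caps than $G$, carrying the grading shift of $[G]$ and an extra $q^{j+j'}$. By Lemma \ref{lem:ng}, $S(\Omega)$ has levels at least $\tb(G)=b$. In particular $S^{1,b}(\Omega)=0$.

Thus $S^{0,b}[G]\to S^{0,b}(Z)$ is onto. Since $S^{0,b}(q^{2n}[G_{12}])=0$, the group $S^{0,b}(Z)$ in turn maps onto the right side of \eqref{eq:surj}.
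\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} prove Proposition \ref{prop:pretzel}.

\section{Equivariant Rasmussen invariant}\label{sec:equiv}

We recall the definition from \cite[Section 5]{S2}. Let $C$ be the Bar-Natan complex, over $\FF[h]$ with $\deg h=-2$, of a symmetric diagram of a strongly invertible knot $J$. Let $w$ be the writhe and $r$ the number of Seifert circles. The symmetry acts on $C$ by an involution $\tau$. The involutive complex is $C\oplus QC$, with differential $\partial=d+Q(1+\tau)$ and $Q^2=0$.

The Lee cycle $\alpha\in C$ has bidegree $(0,w-r)$ and is $\tau$-invariant. Let $d_h$ be the $h$-divisibility modulo torsion of its class in $H(C)$. Then $s=2d_h+w-r+1$. The invariants $\ds$ and $\us$ are given by the same formula, using the classes of $\alpha$ and $Q\alpha$ in the involutive complex.

We use the following results of \cite{S1}.
\begin{itemize}
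\item[(F1)] We have $\ds\le s\le\us$ and $\ds(J^*)=-\us(J)$ (Theorem 3 and Proposition 1.3).
\item[(F2)] Changing a positive crossing on the axis, or a symmetric pair of positive crossings, does not increase $\ds$ or $\us$. In the first case each drops by at most $2$ (Proposition 1.5).
\item[(F3)] An equivariant generalized negative crossing change on four strands, either on the axis or as a symmetric pair, does not increase $\ds$ or $\us$ (Proposition 1.6). Such a change inserts a right-handed full twist into four strands, two of which run in each direction.
\item[(F4)] If $J$ bounds a surface of genus $g$ in $D^4$ which is isotopic rel boundary to its symmetric image, then $|\ds|,|\us|\le2g$ (Corollary 1.10).
\end{itemize}

\begin{proposition}\label{prop:crit}
Suppose that a strongly invertible knot $J$ has a slice disk $E_0$ such that $(E_0,\tau E_0)\colon\Kh^{0,-1}(J)\to\FF\oplus\FF$ is an isomorphism. Then $\us(J)\ge2$, and $\Kh(E)\ne\Kh(\tau E)$ for every slice disk $E$ of $J$.
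\end{proposition}

\begin{proof}
Since $s(J)=0$, we have $[\alpha]=h^{d_h}[\zeta]$ modulo torsion, for a cycle $\zeta$ of bidegree $(0,-1)$. Any slice disk $E$ induces a map $C\to\FF[h]$ of quantum degree $1$, which is non-zero on $\alpha$ \cite{Ras,S0}. So $E(\zeta)$ is non-zero of degree $0$, that is, $E(\zeta)=1$. The reduction $\bar\zeta\in\Kh^{0,-1}(J)$ of $\zeta$ modulo $h$ therefore corresponds to $(1,1)$.

We have $\Kh(\tau E)=\Kh(E)\circ\tau$ by \cite[Proposition 3.1]{S2}. So $\tau$ exchanges the two coordinates, and $\bar\zeta=(1+\tau)\bar x$, where $\bar x$ corresponds to $(1,0)$. It follows that $E(\bar x)+(\tau E)(\bar x)=1$ for every $E$, which is the second claim.

Lift this relation to $C$. There are chains $x,u,v,z$ with
\[
 dx=hu,\qquad \zeta=(1+\tau)x+dz+hv .
\]
Then $\partial(x+Qz)=Q\zeta+h(u+Qv)$. The chain $u+Qv$ is a cycle, because $h$ is not a zero divisor. So $[Q\zeta]$ is divisible by $h$, and $[Q\alpha]$ is divisible by $h^{d_h+1}$ modulo torsion. This gives $\us(J)\ge2$.
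\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The isomorphism follows from Propositions \ref{prop:pretzel}, \ref{prop:inherit} and \ref{prop:closed}.

Both inversions of $K_p$ preserve $\Sigma$ and exchange its side bands, so they carry $D$ to $D'$ up to isotopy rel boundary. For an unknotted pattern $P_0$, the satellite of a disk $E$ is the standard disk bounded by $P_0(U)$ in a tubular neighbourhood of $E$. If $P_0$ is symmetric, it follows that $\tau P_0(E)$ is isotopic rel boundary to $P_0(\tau E)$. By induction, $\tau P(D)$ is isotopic rel boundary to $P(D')$. Now apply Proposition \ref{prop:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The two positive crossings of the clasp of a symmetric Whitehead double lie on the axis, and changing one of them gives the unknot. By (F1) and (F2),
\begin{equation}\label{eq:clasp}
 0\le\ds(\Wh(J))\le s(\Wh(J))\le\us(\Wh(J))\le2
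\end{equation}
for every strongly invertible knot $J$. The knot $\Wh^k(K_p)$ is slice, so it has $\ds=0$. It has $\us=2$ by Theorem \ref{thm3}. By (F4), it is not isotopy-equivariantly slice.

The complement of the Whitehead double of any slice disk has fundamental group $\mathbb Z$ \cite[Proposition 2.1]{GHKP}. Any two such disks with the same boundary are topologically isotopic rel boundary \cite[Theorem 1.2]{CP}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first unknot $(K_p,\tau_\perp)$ by the moves of (F2). Changing symmetric pairs of positive side crossings leads to $P(-1,p,-1)$. Its two side crossings bound the outer region of the diagram. On the projection sphere they form a clasp around the point at infinity, through which the axis passes.

This clasp is modelled by the two arcs $x\mapsto(x,\pm f(x))\in\mathbb R\times\mathbb C$ for $|x|\le1$, where $f(x)$ is $e^{i\pi x}$ or $e^{-i\pi x}$. The involution is $(x,z)\mapsto(-x,-\bar z)$. The deformation $f_\theta=(1-\theta)f-\theta$, for $0\le\theta\le1$, is equivariant, fixes the endpoints, and undoes the clasp. The arcs meet only at $x=0$, $\theta=\frac12$. This point is on the axis, and the involution exchanges the two arcs. So the deformation is a single on-axis change of a positive crossing. The resulting knot is $P(1,p,-1)$, which is trivial.

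By (F1) and (F2), $\ds(K_p,\tau_\perp)=0$. Theorem \ref{thm3} gives $\us(K_p,\tau_\perp)\ge2$, and (F4) applied to $\Sigma$ gives equality. Hence $K_p^*$ has $(\ds,\us)=(-2,0)$.

Taking mirror images, $K_p^*$ is obtained from the unknot by equivariant changes of positive crossings to negative ones. Each change is a right-handed full twist of two oppositely oriented strands, away from the fixed points of the knot. Such a twist preserves the Seifert framing. On the Whitehead double it is therefore a move of the type in (F3). Thus $\us(\Wh(K_p^*))\le\us(\Wh(U))=0$, and \eqref{eq:clasp} completes the proof.
\end{proof}

Finally, \cite[Question 1.2]{S2} asks whether $E$ and $\tau E$ must be isotopic whenever their Whitehead doubles are. As stated, this fails because of local knotting, which must likewise be allowed for in \cite[Conjecture 1.2]{GHKP}. The argument is elementary and may be known to experts.

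\begin{proposition}
For every slice disk $E$ and every $2$-knot $Z$, the disks $\Wh(E\#Z)$ and $\Wh(E)$ are smoothly isotopic rel boundary. Consequently, the unknot has a slice disk $E$ which is not isotopic to $\tau E$ rel boundary, although $\Wh(E)$ is isotopic to $\tau\Wh(E)$.
\end{proposition}

\begin{proof}
Let $\eta$ be a meridian of $E$, lying outside the tubular neighbourhood that contains $\Wh(E)$. The exterior of $\eta$ in $S^4$ is $S^2\times D^2$. Identifying it with a neighbourhood of $Z$ gives an embedding $\phi\colon D^4\setminus\nu(\eta)\to D^4$ which is the identity near $\partial D^4$ and takes $E$ to $E\#Z$. It takes $\Wh(E)$ to $\Wh(E\#Z)$.

The complement of $\Wh(E)$ has fundamental group $\mathbb Z$, and $\eta$ has linking number zero with $\Wh(E)$. So $\eta$ is null-homotopic in this complement. Homotopic circles in a $4$-manifold are isotopic, so $\nu(\eta)$ lies in a smooth ball disjoint from $\Wh(E)$. The exterior of that ball is a collar of $\partial D^4$. On this collar, $\phi$ is isotopic rel $\partial D^4$ to the inclusion, by uniqueness of collars. This proves the first claim.

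Now let $E=E_0\#Z$, where $E_0$ is the standard disk of the unknot and $Z$ has Alexander polynomial $2t-1$ \cite[Example 10]{Fox}. The involution reverses the meridian, so $\tau E$ has Alexander polynomial $2-t$. Hence $E$ and $\tau E$ are not isotopic rel boundary. Both are local knottings of $E_0$, so their doubles are isotopic to $\Wh(E_0)$.
\end{proof}

\end{document}
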